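# Yang's conjecture on fermionic reduced density matrices: order four, and every order for large particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture going back to C. N. Yang (1962–63) says that, for even $k$, $N$ and $d$, pairing states maximize the largest eigenvalue of the $k$-particle reduced density matrix of $N$ fermions in $d$ modes. Equivalently, powers of the symplectic form maximize the norm of the exterior product of two even forms. Yang proved this for $k=2$. We prove it for $k=4$ without restriction, and for every $k$ when $N-k$ and $d-N$ are at least $10^5k^4$. In the latter range we show that pairing states are the only maximizers. We also obtain sharp bounds for odd $k$, and the optimal asymptotic constant in the Bell–Yang bound for every $k$.

## 1. Introduction

Give $\Lambda\mathbb C^d$ the inner product, linear in the second argument, in which the monomials $e_I$ are orthonormal. We write $\xi\eta$ for $\xi\wedge\eta$ and put $L_\xi\eta=\xi\eta$. For $p,q,r\ge0$ and $d=p+q+r$, define
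$$C(p,q,r)=\max\{\|\xi\eta\|^2:\ \xi\in\Lambda^p\mathbb C^d,\ \eta\in\Lambda^q\mathbb C^d,\ \|\xi\|=\|\eta\|=1\}.$$

A state of $N$ fermions is a unit vector $\Psi\in\Lambda^N\mathbb C^d$. Its $k$-particle reduced density matrix $\Gamma_k$, normalized to have trace $\binom Nk$, is given by $\langle\xi,\Gamma_k\xi\rangle=\|L_\xi^*\Psi\|^2$. The largest possible eigenvalue of $\Gamma_k$ is therefore
$$E_k(N,d)=C(k,\,N-k,\,d-N).$$
For an infinite-dimensional one-particle space the supremum is $E_k(N)=\sup_dE_k(N,d)$.

A *pairing form* on $\mathbb C^{2n}$ is a form $\omega=\sum_{j=1}^ne_{2j-1}e_{2j}$ built from some orthonormal basis. Its normalized powers are the pairing states. Since $\|\omega^j\|^2=j!^2\binom nj$, taking $n=a+b+c$ gives
$$C(2a,2b,2c)\ \ge\ \frac{\|\omega^{a+b}\|^2}{\|\omega^a\|^2\|\omega^b\|^2}=Y(a,b,c):=\frac{\binom{a+b}a\binom{a+c}a}{\binom{a+b+c}a}=\prod_{j=1}^a\frac{(b+j)(c+j)}{j(b+c+j)}.\tag{1}$$

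**Yang's conjecture.** $C(2a,2b,2c)=Y(a,b,c)$.

The conjecture originates in [12, 13]. It is stated in this sharp form in [7] and [8, Conjecture 5.6], and the constants are computed in [3]. The same extremal problem appears in geometric analysis as the Hadamard–Schwarz inequality [6].

### Previous results

- The Pauli principle gives $E_1=1$.
- Yang [12] proved the conjecture for $k=2$ and showed that only pairing states attain the bound; see also [3, Section 3]. The proof uses the normal form of a 2-form, and no such normal form is available in higher degree.
- Bell [1] and Yang [13] proved $E_k(N)\le C_kN^{\lfloor k/2\rfloor}$ with non-optimal constants.
- Luo [7] proved the conjectured inequality when the factor of lower degree is a polynomial in the pairs $e_{2j-1}e_{2j}$ and the dimension is large.
- Reuvers [8] tested the conjecture numerically for up to ten fermions.
- More recent work gives Hilbert–Schmidt bounds [4, 11] and refinements for $k=2$ [5]. The optimal constant for higher $k$ is still recorded as conjectural in [11].

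To our knowledge, even the leading asymptotics of $E_k(N)$ were unknown for every $k\ge3$.

### New results

**Theorem 1.** *Let $q=2b$, $r=2c$ and $a=\lfloor p/2\rfloor$. Then*
$$C(p,q,r)=Y(a,b,c)$$
*in each of the following cases:*

*(i) $p\le4$;*

*(ii) $p$ is arbitrary and $\min(q,r)\ge10^5p^4$.*

*In case (ii) with $p\ge2$ even, every maximizing pair has the form $\xi\propto\omega^a$, $\eta\propto\omega^b$ for a pairing form $\omega$. Thus only pairing states attain $E_p(p+q,\,p+q+r)$.*

**Corollary 2.** *If $N-k$ is even, and either $k\le4$ or $N-k\ge10^5k^4$, then*
$$E_k(N)=\binom{\lfloor N/2\rfloor}{\lfloor k/2\rfloor}.$$
*Moreover, $E_3(N)=\lfloor (N-1)/2\rfloor$ for all $N\ge3$. For every $k$, with $a=\lfloor k/2\rfloor$,*
$$\lim_{N\to\infty}\frac{E_k(N)}{N^a}=\frac1{2^a\,a!}.$$

The function $C$ is symmetric in its three arguments (Section 2). Case (i) therefore also proves the conjecture whenever $N\le10$ or $d\le16$.

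We do not prove the conjecture for all parameters. It remains open for even $6\le p\le q\le r$ with $q<10^5p^4$. In infinite dimensions this leaves finitely many $N$ for each $k$.

### Method

The elements $e_{2j-1}e_{2j}$ commute and square to zero, so on the algebra they generate the exterior product is subset convolution. Extending an argument of Carlen, Lieb and Loss [2] for permanents, Roos [9, Proposition 3.1] proved a sharp $L^2$ inequality for subset convolution, which he later generalized [10]. His constant is exactly $Y(a,b,c)$. His key step is an exchange argument: expand a square, exchange pieces between the two factors, and apply $2xy\le x^2+y^2$.

We carry both the inequality and the exchange argument over to arbitrary forms. Lemma 4 shows that raising $p$ by one costs at most the factor that it costs in Roos's inequality. For even $p$ this is precisely the factor required by (1). The conjecture thus reduces to showing that **raising $p$ to an odd value costs nothing**.

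For large $q$ and $r$, the exchange argument gives a Bessel-type inequality (Lemma 6), which forces an extremal odd form to have a linear factor. For $p=3$ we use exact identities instead. The use of anticommutators to bound odd operators goes back to Bell [1].

## 2. Two general lemmas

Fix any orthonormal basis. Put $\partial_i=L_{e_i}^*$, $\partial_I=L_{e_I}^*$ and $\nu_i=L_{e_i}\partial_i$. The $\partial_i$ are antiderivations. The $\nu_i$ are commuting projections, and they are derivations. For $\chi$ of degree $s$,
$$\sum_ie_i\,\partial_i\chi=s\chi,\qquad \sum_{|I|=j}\|\partial_I\chi\|^2=\binom sj\|\chi\|^2 .$$

The following is a form of Wick's theorem.

**Lemma 3.** *If $\chi$ and $\psi$ have degree $s$, then*
$$L_\chi L_\psi^*=\sum_I(-1)^{s-|I|}L_{\partial_I\psi}^*L_{\partial_I\chi}.$$

*Proof.* By sesquilinearity we may take $\chi=e_Ae_D$ and $\psi=e_Be_D$, with $A,B,D$ disjoint and $|A|=|B|$. The left side is $(-1)^{|A|}L_{e_B}^*L_{e_A}\prod_{i\in D}\nu_i$. On the right only sets $I\subseteq D$ contribute. With $J=D\setminus I$, the contribution is
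$$(-1)^{|A|+|J|}L_{e_B}^*L_{e_A}\prod_{i\in J}(1-\nu_i).$$
Summing over $J\subseteq D$ gives the left side. ∎

Define
$$X_j(\chi,v)=\sum_{|I|=j}\|(\partial_I\chi)\,v\|^2,$$
so that $X_0(\chi,v)=\|\chi v\|^2$. For $\chi$ of degree $s$, Lemma 3 gives
$$\|L_\chi^*v\|^2=\sum_{j=0}^s(-1)^{s-j}X_j(\chi,v).\tag{2}$$

### Extremal triples

Let $\int\phi$ be the coefficient of a fixed unit top-degree form in $\phi$. By duality,
$$C(p,q,r)=\max\Big|\int\xi\eta\zeta\Big|^2,$$
where $\xi,\eta,\zeta$ range over unit forms of degrees $p,q,r$. In particular $C$ is symmetric.

Put $\lambda=C(p,q,r)^{1/2}$, and call a triple of unit forms *extremal* if $\int\xi\eta\zeta=\lambda$. The functional $\xi'\mapsto\int\xi'\eta\zeta$ then has norm $\lambda$ and attains it at $\xi$. The same holds in the other two slots. Hence
$$\int\xi'\eta\zeta=\lambda\langle\xi,\xi'\rangle,\qquad\int\xi\eta'\zeta=\lambda\langle\eta,\eta'\rangle,\qquad\int\xi\eta\zeta'=\lambda\langle\zeta,\zeta'\rangle,\tag{3}$$
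and $\|\xi\eta\|=\|\xi\zeta\|=\lambda$.

Given a unit vector $e$, write $\xi=e\xi_1+\xi_0$ with $\xi_0,\xi_1\in\Lambda(e^\perp)$. Decompose $\eta$ and $\zeta$ in the same way, and put
$$x=\|\xi_1\|^2,\qquad y=\|\eta_1\|^2,\qquad z=\|\zeta_1\|^2.$$
For $e=e_i$ we write $x_i,y_i,z_i$. Their sums over $i$ are $p,q,r$. By (3),
$$\lambda x=\int e\xi_1\,\eta_0\,\zeta_0,\qquad\lambda y=\int\xi_0\,e\eta_1\,\zeta_0,\qquad\lambda z=\int\xi_0\,\eta_0\,e\zeta_1.$$
The right sides add up to $\int\xi\eta\zeta$, so
$$x+y+z=1.\tag{4}$$
Cauchy–Schwarz, applied to the first identity, gives
$$\lambda^2x^2\le(1-z)\|\xi_1\eta_0\|^2,\qquad\lambda^2x^2\le(1-y)\|\xi_1\zeta_0\|^2.\tag{5}$$
Applied to the other two, it gives $\lambda^2y\le\|\xi_0\zeta_0\|^2$ and $\lambda^2z\le\|\xi_0\eta_0\|^2$. Since $y+z=\|\xi_0\|^2$,
$$\lambda^2\|\xi_0\|^2\le\|\xi_0\eta_0\|^2+\|\xi_0\zeta_0\|^2.\tag{6}$$
The right sides of (5) and (6) can only increase when $\eta_0,\zeta_0$ are replaced by $\eta,\zeta$.

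**Lemma 4.** *For $p\ge1$ and $d=p+q+r$,*
$$C(p-1,q,r)\le C(p,q,r)\le\frac{(p+q)(p+r)}{pd}\,C(p-1,q,r).$$
*The factor on the right equals $1+qr/(pd)$ and is at most $1+\min(q,r)/p$.*

*Proof.* For the first inequality, add a basis vector to the space and multiply $\xi$ by it.

For the second, take an extremal triple. By (5),
$$\lambda^2x\le C(p-1,q,r)(1-y)(1-z)\tag{7}$$
for every $e$. The Hermitian form $e\mapsto y$ has trace $q$. In the discrete Fourier transform of an orthonormal eigenbasis of this form, every $y_i$ equals $q/d$. Summing (7) over that basis gives
$$p\lambda^2\le C(p-1,q,r)(1-q/d)(d-r),$$
which is the claim. ∎

## 3. The odd step for large $q$ and $r$

Throughout this section we assume that

- $p=2a+1\ge3$;
- $q=2b$ and $r=2c$ are both at least $M=10^5p^4$;
- $C(s,q,r)=Y(\lfloor s/2\rfloor,b,c)$ for all $s<p$.

All forms live on $\mathbb C^{p+q+r}$. Put
$$K=Y(a,b,c),\qquad m=200p,\qquad\theta=\frac{2p}M=\frac{2\cdot10^{-5}}{p^3},\qquad g=1.001.$$
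The assumptions are symmetric in $q$ and $r$, so Lemmas 5 and 6 also hold with $r$ in place of $q$.

By (1), for $1\le j\le a$,
$$\frac{Y(j-1,b,c)}{Y(j,b,c)}\le j\Big(\frac1b+\frac1c\Big)\le\theta.$$
By Lemma 4, applied in the second and third arguments, for $s<p$,
$$C(s,\,q+mp,\,r+2p)\le(1+p/M)^{(m+2)p}\,C(s,q,r)\le g\,C(s,q,r).$$
Since $C$ is nondecreasing in each argument, it follows that
$$\|\chi v\|^2\le gK\,\theta^{\,a-\lfloor s/2\rfloor}\|\chi\|^2\|v\|^2\qquad\text{if }\deg\chi=s<p,\quad q-p\le\deg v\le q+mp.\tag{8}$$

**Lemma 5.** *Suppose $q\le\deg v\le q+mp$. If $\deg\beta=p$ and $\deg\chi=2a$, then*
$$\|\beta v\|^2\le X_1(\beta,v)+0.001K\|\beta\|^2\|v\|^2,\tag{9}$$
$$\sum_{j\ge1}X_j(\chi,v)\le3p\theta K\|\chi\|^2\|v\|^2.\tag{10}$$

*Proof.* Take all forms of unit norm, and note that $p^2\theta\le10^{-5}$. By (2) and (8),
$$\|\beta v\|^2-X_1(\beta,v)\le\sum_{i\ge1}X_{2i+1}(\beta,v)\le gK\sum_{i\ge1}\frac{p^{2i+1}\theta^i}{(2i+1)!}\le p^3\theta K.$$
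This proves (9).

For (10), the bound (8) gives $X_1(\chi,v)\le gp\theta K$ and
$$\sum_{j\ge3}X_j(\chi,v)\le gK\sum_{j\ge3}\frac{p^j\theta^{\lceil j/2\rceil}}{j!}\le(p^2\theta)^2K\le0.001\,p\theta K.$$
It remains to bound $X_2$. If $\psi$ is a unit form of degree $2a-1$, then (8) bounds both $\|\psi v\|^2$ and $\|L_\psi^*v\|^2$ by $g\theta K$. By (2),
$$X_1(\psi,v)\le\|L_\psi^*v\|^2+\|\psi v\|^2+\sum_{i\ge1}X_{2i}(\psi,v)\le g\theta K\Big(2+\sum_{i\ge1}\frac{(p^2\theta)^i}{(2i)!}\Big)\le3\theta K.$$
Therefore $X_2(\chi,v)=\frac12\sum_iX_1(\partial_i\chi,v)\le\frac32p\theta K$. Adding the three bounds proves (10). ∎

Estimating $\sum_i\|\chi_i\eta\|^2$ term by term costs the trace of the Gram matrix of the $\chi_i$. The next lemma replaces the trace by the largest eigenvalue, up to a small error.

**Lemma 6.** *Let $(\chi_i)$ be a finite family of forms of degree $2a$ whose Gram matrix has largest eigenvalue $\mu\le1$ and trace $t\le p+1$. Then every unit form $\eta$ of degree $q$ satisfies*
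$$\sum_i\|\chi_i\eta\|^2\le(\mu+0.2)K.$$

*Proof.* Put $O=\sum_iL_{\chi_i}^*L_{\chi_i}$ and
$$u_j=\sum_{i_1,\dots,i_j}\|\chi_{i_1}\cdots\chi_{i_j}\eta\|^2,\qquad u_0=1.$$
We estimate $u_m$ from below and from above.

*Lower bound.* Let $v$ have degree $q+2aj$, with $0\le j\le m-2$. By Lemma 3,
$$\|Ov\|^2=\sum_{i,l}\langle\chi_iv,\,L_{\chi_i}L_{\chi_l}^*(\chi_lv)\rangle=\sum_I(-1)^{|I|}\sum_{i,l}\big\langle(\partial_I\chi_l)\chi_iv,\ (\partial_I\chi_i)\chi_lv\big\rangle.$$
Interchanging $i$ and $l$ exchanges the two vectors in each inner product. Hence $2|\langle f,h\rangle|\le\|f\|^2+\|h\|^2$, followed by (10), gives
$$\|Ov\|^2\le\sum_I\sum_{i,l}\|(\partial_I\chi_l)\chi_iv\|^2\le\sum_{i,l}\|\chi_l\chi_iv\|^2+\varepsilon\sum_i\|\chi_iv\|^2,$$
where $\varepsilon=3tp\theta K$. Since $t\le4p/3$, we have $m\varepsilon\le800p^3\theta K=0.016K$.

Now sum over all $v=\chi_{i_1}\cdots\chi_{i_j}\eta$. As $u_{j+1}=\sum_v\langle v,Ov\rangle$, Cauchy–Schwarz yields
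$$u_{j+1}^2\le u_j\,(u_{j+2}+\varepsilon u_{j+1}).$$
If $u_1\le m\varepsilon$, the lemma holds. Otherwise induction gives $u_{j+1}/u_j\ge u_1-j\varepsilon>0$ for $j<m$, and so
$$u_1\le u_m^{1/m}+0.016K.\tag{11}$$

*Upper bound.* Let $\chi=\sum_iw_i\chi_i$, where the $w_i$ are independent standard complex Gaussians. The $\chi_i$ have even degree, so they commute. The Gaussian moment formula therefore gives $\mathbb E\|\chi^m\eta\|^2=m!\,u_m$. By (8),
$$\|\chi^m\eta\|^2\le(gK)^m\|\chi\|^{2m}.$$
Let $\mu_i$ be the eigenvalues of the Gram matrix, and put $\rho=\mu+0.1$. Then
$$\frac{\mathbb E\|\chi\|^{2m}}{m!}\le\rho^m\,\mathbb E\,e^{\|\chi\|^2/\rho}=\rho^m\prod_i\Big(1+\frac{\mu_i}{\rho-\mu_i}\Big)\le\rho^me^{10t}.$$
Since $10t/m\le1/15$ and $ge^{1/15}<1.071$, we obtain
$$u_m^{1/m}\le1.071(\mu+0.1)K\le(\mu+0.18)K.$$
Together with (11), this proves the lemma. ∎

**Proposition 7.** *Under the assumptions of this section, for every extremal triple there is a unit vector $e$ such that $\xi=e\xi_1$ and $\xi_1,\eta,\zeta\in\Lambda(e^\perp)$. In particular, $C(p,q,r)=K$.*

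*Proof.* By Lemma 4, $\lambda^2\ge K$. Choose an orthonormal basis diagonalizing the Hermitian form $e\mapsto\|L_e^*\xi\|^2$. Then the forms $\partial_i\xi$ are orthogonal. Order the basis so that $x_1$ is largest, and use the decomposition of Section 2 with $e=e_1$ and $x=x_1$.

The family $(\partial_i\xi)$ has $\mu=x$ and $t=p$. By (9) and Lemma 6,
$$K\le\|\xi\eta\|^2\le(x+0.201)K.$$
Hence $x\ge0.799$.

Suppose that $\xi_0\ne0$, and put $\beta=\xi_0/\|\xi_0\|$. For $i\ge2$, the form
$$\partial_i\xi=-e\,\partial_i\xi_1+\partial_i\xi_0$$
is orthogonal to $\partial_1\xi=\xi_1$. So is its first summand, and therefore $\partial_i\beta\perp\xi_1$. Also $\partial_1\beta=0$. The Gram matrix of the $\partial_i\beta$ has norm at most $1$, because $\|L_f^*\|\le1$ for unit vectors $f$.

Thus the family consisting of $\xi_1/\sqrt x$ and the $\partial_i\beta$ has $\mu=1$ and $t=p+1$. Lemma 6 gives
$$\frac{\|\xi_1\eta\|^2}x+X_1(\beta,\eta)\le1.2K.$$
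By (5), the first term is at least $\lambda^2x\ge0.799K$. Hence $\|\beta\eta\|^2\le0.402K$ by (9). In the same way $\|\beta\zeta\|^2\le0.402K$. Now (6) gives $\lambda^2\le0.804K$, a contradiction.

So $x=1$, and $y=z=0$ by (4). The unit forms $\xi_1,\eta,\zeta$ lie in $\Lambda(e^\perp)$, which gives $\lambda^2\le C(p-1,q,r)=K$. ∎

## 4. The odd step for $p=3$

Take an extremal triple for $(3,q,r)$, for the moment with $q$ and $r$ of any parity. Choose the basis so that the 2-forms $B_i=\partial_i\xi$ are orthogonal. Then $\|B_i\|^2=x_i$. Put
$$S=\sum_ix_i^2>0,\qquad X=\sum_i\|B_i\eta\|^2,\qquad Z=\sum_i\|B_i\zeta\|^2,\qquad T=\sum_i\|L_{B_i}^*\eta\|^2.$$

**Lemma 8.** *We have $X+Z=2\lambda^2+1+S$ and $Z=S+T$.*

*Proof.* Since $\xi\xi=0$, (3) gives $\langle\eta,\xi\phi\rangle=0$ for all $\phi$. Thus $L_\xi^*\eta=0$, and (2) becomes
$$X=\lambda^2-1+X_2(\xi,\eta).$$
For $|I|=2$ we have $\partial_I\xi=\sum_i\langle e_I,B_i\rangle e_i$. The orthogonality of the $B_i$ therefore gives
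$$X_2(\xi,\eta)=\sum_ix_i\|e_i\eta\|^2=\sum_ix_i(1-y_i).$$
The same holds for $\zeta$. Adding the two formulas and using (4),
$$X+Z=2\lambda^2-2+\sum_ix_i(1+x_i)=2\lambda^2+1+S.$$
Finally, applying (2) to each $B_i$ and summing,
$$T=X-2X_2(\xi,\eta)+3=2\lambda^2+1-X=Z-S.\qquad∎$$

Since $B_i$ commutes with every form, (3) also gives
$$\lambda\|L_{B_i}^*\eta\|^2=\int\xi\,(L_{B_i}^*\eta)\,(B_i\zeta).\tag{12}$$
For $q\ge2$ this implies $\lambda^2T\le C(3,q-2,r+2)\,Z$. By (5), $\lambda^2S\le Z$. Adding these and using $Z=S+T$, we get
$$C(3,q,r)\le1+C(3,q-2,r+2).$$
As $C(3,0,\cdot)=C(3,1,\cdot)=1$, it follows that
$$C(3,q,r)\le1+\lfloor q/2\rfloor\qquad\text{for all }q,r.\tag{13}$$
This bound is sharp as $r\to\infty$. The exact value for finite $r$ requires a refinement.

**Proposition 9.** *For all $b,c\ge0$,*
$$C(3,2b,2c)=Y(1,b,c)=\frac{(b+1)(c+1)}{b+c+1}.$$

*Proof.* The lower bound follows from (1) and Lemma 4.

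For the upper bound, fix $n=b+c+1$, so that $d=2n+1$. Among all pairs $(b,c)$ with this value of $n$, choose one maximizing
$$\kappa=C(3,2b,2c)/Y(1,b,c).$$
Suppose that $\kappa>1$. The ratio equals $1$ when $bc=0$, so $b,c\ge1$. Take an extremal triple as above. Then $n\lambda^2=\kappa(b+1)(c+1)$.

Define
$$W_i=\frac{(c+1)B_i\zeta-\partial_i(\xi\zeta)}c=B_i\zeta+\frac1c\,\xi\,\partial_i\zeta.$$
(A similar combination is used for 2-forms in [5].) We have
$$\sum_i\langle B_i\zeta,\partial_i(\xi\zeta)\rangle=3\lambda^2,\qquad\sum_i\|\partial_i(\xi\zeta)\|^2=(2c+3)\lambda^2,$$
and hence
$$c^2\sum_i\|W_i\|^2=(c+1)^2Z-(4c+3)\lambda^2.$$
Define $P$ by $\sum_i\|W_i\|^2=\lambda^2(1+P)$. Define $Q$ in the same way, with $(\eta,b)$ in place of $(\zeta,c)$. Then
$$\frac Z{\lambda^2}=\frac{c+3}{c+1}+\frac{c^2P}{(c+1)^2},\qquad\frac X{\lambda^2}=\frac{b+3}{b+1}+\frac{b^2Q}{(b+1)^2}.\tag{14}$$
We derive incompatible bounds for
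$$\delta=nS-n-2.$$

*An upper bound.* Put $u_i=x_i-z_i/c$ and $v_i=x_i-y_i/b$. Since $\nu_i$ is a derivation, (3) gives
$$\int e_i\,\eta\,W_i=\frac\lambda c\big((c+1)x_i-(x_i+z_i)\big)=\lambda u_i.$$
The left side has modulus at most $\|W_i\|$, so $\sum u_i^2\le1+P$. Likewise $\sum v_i^2\le1+Q$.

We also have $\sum u_i=\sum v_i=1$, and (4) gives $nx_i=1+cu_i+bv_i$. Using $(cu_i+bv_i)^2\le(n-1)(cu_i^2+bv_i^2)$, we obtain
$$n^2S\le(2n+1)+2(n-1)+(n-1)(n-1+cP+bQ).$$
That is,
$$\delta\le\frac{n-1}n\,(cP+bQ).\tag{15}$$

*Three lower bounds.* Since $\xi W_i=\xi B_i\zeta$, we may replace $B_i\zeta$ by $W_i$ in (12). By the maximality of $\kappa$, this gives
$$T\le C(3,2b-2,2c+2)(1+P)\le\kappa\,\frac{b(c+2)}n\,(1+P).$$
Insert this and (14) into $S=Z-T$:
$$\frac{nS}\kappa\ge n+2+\Big(\frac{(b+1)c^2}{c+1}-b(c+2)\Big)P.$$
As $S>0$ and $\kappa>1$, we conclude that
$$\delta>\Big(\frac{(b+1)c^2}{c+1}-b(c+2)\Big)P.\tag{16}$$
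Interchanging the roles of $\eta$ and $\zeta$ gives
$$\delta>\Big(\frac{(c+1)b^2}{b+1}-c(b+2)\Big)Q.\tag{17}$$
Finally, (14) and the first identity of Lemma 8 give
$$\frac{n(S+1)}\kappa=2n+2+\frac{(b+1)c^2}{c+1}P+\frac{(c+1)b^2}{b+1}Q,$$
so
$$\delta>\frac{(b+1)c^2}{c+1}P+\frac{(c+1)b^2}{b+1}Q.\tag{18}$$

*The contradiction.* Average (16), (17) and (18) with the respective weights
$$w_1=\frac{c(2c-1)}{2n(c+1)},\qquad w_2=\frac{b(2b-1)}{2n(b+1)},\qquad1-w_1-w_2.$$
All three are positive, since $0<w_1<c/n$ and $0<w_2<b/n$. The resulting coefficient of $P$ is
$$\frac c{2n(c+1)}\Big[2nc(b+1)-bc(2b-1)-b(2c-1)(c+2)\Big].$$
The bracket equals $2(b+c)(c+1)$, so the coefficient is $c(n-1)/n$. By symmetry, the coefficient of $Q$ is $b(n-1)/n$. Thus $\delta>\frac{n-1}n(cP+bQ)$, contradicting (15). ∎

## 5. Proofs of the main results

### The constant in Theorem 1

Fix $q=2b$ and $r=2c$. We show by induction on $s\le p$ that $C(s,q,r)=Y(\lfloor s/2\rfloor,b,c)$. Both sides equal $1$ for $s=0,1$.

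If $s=2j$, Lemma 4 gives
$$C(2j,q,r)\le\frac{(b+j)(c+j)}{j(b+c+j)}\,Y(j-1,b,c)=Y(j,b,c),$$
and (1) gives the reverse inequality. If $s\ge3$ is odd, apply Proposition 9 in case (i) and Proposition 7 in case (ii).

### The maximizers in Theorem 1

We use the standard Lefschetz decomposition. Let $\omega$ be a pairing form on $\mathbb C^{2n}$ and put $\mathcal P_s=\Lambda^s\cap\ker L_\omega^*$. The exterior algebra is the orthogonal sum of the spaces $\omega^j\mathcal P_s$ with $j+s\le n$. On $\omega^j\mathcal P_s$, the operator $L_{\omega^u}^*L_{\omega^u}$ is the scalar
$$u!^2\binom{j+u}u\binom{n-s-j}u.$$
Every summand of $\Lambda^{2h}\oplus\Lambda^{2h-1}$ other than $\mathbb C\omega^h$ has $j<h$ and $s+j\ge h$. This has the following consequence.

> $(*)$ If $u\ge1$ and $h+u\le n$, the largest eigenvalue of $L_{\omega^u}^*L_{\omega^u}$ on $\Lambda^{2h}\oplus\Lambda^{2h-1}$ is simple, with eigenvector $\omega^h$.

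In particular, if one member of an extremal triple of positive even degrees is proportional to a power of $\omega$, then so are the other two.

Now let $p=2a$ in case (ii), put $n=a+b+c$, and take an extremal triple. We argue by induction on $a$.

For $a=1$, Yang's theorem [12] says that $\xi\eta\propto\omega^{b+1}$ for a pairing form $\omega$. Then $\zeta\propto\omega^c$ by (3), and $(*)$ applies.

Let $a\ge2$. The upper bound of Lemma 4 is an equality. Hence (7) is an equality for each vector $e$ of the basis used in its proof, for which $y=b/n$. Fix such an $e$. Equality in (7), together with (4), forces $x=a/n$ and $z=c/n$. It also shows that $(\xi_1,\eta_0,\zeta_0)$ is, up to scalars, an extremal triple for $(2a-1,q,r)$ on $e^\perp$.

By Proposition 7 and the induction hypothesis, there are a unit vector $f\perp e$ and a pairing form $\sigma$ on $V'=\{e,f\}^\perp$ such that
$$\xi_1\propto f\sigma^{a-1},\qquad\eta_0\propto\sigma^b,\qquad\zeta_0\propto\sigma^c.$$
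Since $\xi_0\in\Lambda^{2a}V'\oplus f\Lambda^{2a-1}V'$, statement $(*)$ for $\sigma$ gives
$$\|\xi_0\eta_0\|^2+\|\xi_0\zeta_0\|^2\le\big[(1-y)\,Y(a,b,c-1)+(1-z)\,Y(a,b-1,c)\big]\|\xi_0\|^2,$$
with equality only if $\xi_0\propto\sigma^a$. The bracket equals
$$\Big(\frac c{b+c}+\frac b{b+c}\Big)Y(a,b,c)=\lambda^2,$$
so (6) forces equality.

Thus $\xi$ is a linear combination of $ef\sigma^{a-1}$ and $\sigma^a$, with $x=a/n$. After multiplying $f$ by a phase, $\xi\propto(ef+\sigma)^a$. By $(*)$, $\eta$ and $\zeta$ are proportional to powers of the same pairing form.

Finally, a state attaining the maximal eigenvalue is proportional to $\xi\eta$ for some maximizing pair, so it is a pairing state. ∎

### Proof of Corollary 2

The function $C$ is nondecreasing in each argument, and $Y(a,b,c)\to\binom{a+b}a$ as $c\to\infty$. Theorem 1 therefore gives the first formula.

Since $E_k(N)$ is nondecreasing in $N$, its values for odd $N-k$ lie between the neighbouring values for even $N-k$. This gives the limit, and also the bound $E_3(N)\ge\lfloor(N-1)/2\rfloor$. The reverse bound is (13). ∎

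## References

1. J. S. Bell, *On a conjecture of C. N. Yang*, Phys. Lett. 2 (1962), 116.
2. E. Carlen, E. H. Lieb and M. Loss, *An inequality of Hadamard type for permanents*, Methods Appl. Anal. 13 (2006), 1–17.
3. E. A. Carlen, E. H. Lieb and R. Reuvers, *Entropy and entanglement bounds for reduced density matrices of fermionic states*, Comm. Math. Phys. 344 (2016), 655–671.
4. M. R. Christiansen, *Hilbert–Schmidt estimates for fermionic 2-body operators*, arXiv:2305.00834.
5. M. R. Christiansen, *A correlational bound for eigenvalues of fermionic 2-body operators*, arXiv:2505.21167.
6. T. Iwaniec, J. Kauhanen, A. Kravetz and C. Scott, *The Hadamard–Schwarz inequality*, J. Funct. Spaces Appl. 2 (2004).
7. Z. Luo, *On maximum norm of exterior product and a conjecture of C. N. Yang*, arXiv:1409.3931.
8. R. Reuvers, *An algorithm to explore entanglement in small systems*, Proc. R. Soc. A 474 (2018); arXiv:1711.07943.
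9. B. Roos, *Generalization of a Hadamard type inequality for permanents*, Linear Algebra Appl. (2019), doi:10.1016/j.laa.2019.02.015.
10. B. Roos, *New inequalities for permanents and hafnians and some generalizations*, arXiv:1906.06176.
11. F. L. A. Visconti, *Hilbert–Schmidt norm estimates for fermionic reduced density matrices*, arXiv:2504.03488.
12. C. N. Yang, *Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors*, Rev. Mod. Phys. 34 (1962), 694–704.
13. C. N. Yang, *Some properties of the reduced density matrix*, J. Math. Phys. 4 (1963), 418–419.
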